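# Order from disorder in Heisenberg magnets with arbitrary couplings

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove general selection rules for the classical ground states of Heisenberg magnets within harmonic spin-wave theory. The couplings are arbitrary, and no lattice symmetry or weak-coupling expansion is used. Suppose that the matrix $\vec n_i\cdot\vec n_j$ of a ground state, coplanar or not, is a weighted average of those of collinear states. At every temperature, its free energy then exceeds the corresponding average of the collinear free energies by at least a biquadratic term. At zero temperature, the squared sum of the spin-wave frequencies is concave along every line of ground-state matrices. Hence a non-coplanar state can beat all coplanar ones only if it uses at least six spin axes. Stripe selection in the $J_1-J_2$ triangular antiferromagnet is a special case. A six-spin example shows that collinear selection can fail without our hypothesis.

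PACS numbers: 75.10.Jm, 75.30.Ds, 75.50.Ee

## I. INTRODUCTION

Frustrated Heisenberg magnets often have continuous families of classical ground states which are not related by symmetry. The lifting of such degeneracies by fluctuations is known as order from disorder [1]. Its working rule, which goes back to Shender [2] and Henley [3], is that quantum and thermal fluctuations prefer collinear states or, failing that, coplanar ones.

The evidence for this rule is of three kinds. First, there are calculations for particular models, such as the $J_1-J_2$ triangular antiferromagnet [4–6]. Chitra, Rao and Sen [5] obtained the spin-wave spectrum of three-dimensionally ordered states whose three pitch vectors add up to a reciprocal lattice vector. For the triangular model, they found numerically that the collinear states have the lowest zero-point energy. Second, perturbation theory in the inter-site terms gives an effective biquadratic coupling [7, 8], although these terms are not small in general. Third, collinear or coplanar states are known to be local minima in certain models [9, 10]. We know of no global, non-perturbative proof for general couplings.

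Here we give such a proof and identify hypotheses under which it holds. We work to harmonic order in $1/S$, as in Ref. [5], and make no further approximation. The main step is to show that the spin-wave determinant has only real zeros along certain lines of ground states, even when the spins are not coplanar.

Sec. II describes the lines of ground states and expresses the spectrum through a matrix which is linear in the classical spins. In Sec. III we prove collinear selection at all temperatures, Eq. (3.8), and show that the bound is extensive on periodic lattices without a flat zero-energy band. Sec. IV proves a concavity property for all lines at zero temperature, Eq. (4.6), and determines which states can be selected. Examples and a counterexample appear in Sec. V, and the limitations are stated in Sec. VI.

## II. CLASSICAL GROUND STATES AND THEIR SPIN WAVES

Consider $N$ spins of length $S$ with the Hamiltonian

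$$H=\frac12\sum_{i,j=1}^N J_{ij}\,\vec S_i\cdot\vec S_j-S\sum_{i=1}^N h_iS_i^z, \tag{2.1}$$

where $J$ is any real symmetric matrix with zero diagonal. Classically, $\vec S_i=S\vec n_i$ with $|\vec n_i|=1$. If there is a field, we add a site $0$, with $\vec n_0$ along the field and $J_{0i}=J_{i0}=-h_i$. This vector is then counted when we call a state collinear or coplanar, and when we count its axes. An axis is a pair $\pm\vec n_i$.

The classical energy is $S^2\mathcal E$, where

$$\mathcal E=\frac12\sum_{i,j}J_{ij}G_{ij},\qquad G_{ij}=\vec n_i\cdot\vec n_j. \tag{2.2}$$

The Gram matrix $G$ fixes the configuration up to a global $O(3)$ transformation. By a *state* we mean such a matrix, i.e. a positive semidefinite matrix of rank at most three with unit diagonal.

### A. Lines of Ground States

This part reviews some known geometry of Gram matrices [11, 12]. Let $D\neq0$ be a real symmetric operator on the span of the $\vec n_i$, extended by zero to three dimensions, such that

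$$\vec n_i\cdot D\,\vec n_i=0\qquad\text{for all } i. \tag{2.3}$$

A semidefinite $D$ would annihilate every $\vec n_i$, so $D$ has eigenvalues of both signs. Choose spin axes in which $D=\mathrm{diag}(d_1,d_2,d_3)$, with $d_1\ge d_3\ge d_2$ and $d_1>0>d_2$. The vectors with components

$$n_i^c(s)=\sqrt{1+d_cs}\;n_i^c,\qquad -1/d_1\le s\le 1/|d_2|, \tag{2.4}$$

have unit length, and their Gram matrix $G(s)$ is affine in $s$. We call this family a *line* through $G$, and a *hinge line* if $d_3=0$.

At both ends of a line the rank drops, so the end states are coplanar. If $G$ is a ground state, so is every $G(s)$, because $\mathcal E$ is affine in $s$ and has an interior minimum.

Conversely, let $G$ be a convex combination of states with positive weights, and let $G'\ne G''$ be two of them. Their ranges lie in the range of $G$. Hence $G'_{ij}-G''_{ij}=\vec n_i\cdot D\vec n_j$, where $D$ obeys Eq. (2.3) and has the same rank as $G'-G''$. Every segment of states is therefore part of a line.

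A symmetric $3\times3$ matrix has six entries, and Eq. (2.3) imposes one condition per axis. There are three categories.

Category (i): *Rigid* states, through which no line passes. These are the collinear states, the coplanar states with at least three axes, and the non-coplanar states which lie on no quadratic cone. The last kind needs at least six axes.

Category (ii): *Hinged* states, through which a hinge line passes. These include all states with two axes and all non-coplanar states with at most four. In the latter case, the solutions of Eq. (2.3) contain a plane. Since $\det(-D)=-\det D$, that plane contains a singular $D\ne0$.

Category (iii): *Conical* states, through which there is a line but no hinge line. They are non-coplanar and have at least five axes.

We shall be especially interested in *mixtures of collinear states*,

$$G=\sum_\alpha q_\alpha G_\alpha,\qquad (G_\alpha)_{ij}=\sigma_i^\alpha\sigma_j^\alpha,\qquad \sigma_i^\alpha=\pm1, \tag{2.5}$$

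where the $G_\alpha$ are distinct, $q_\alpha>0$ and $\sum_\alpha q_\alpha=1$. An example is any configuration of the form

$$\vec n_i=\left(\sqrt{q_1}\,\sigma_i^1,\ \sqrt{q_2}\,\sigma_i^2,\ \sqrt{q_3}\,\sigma_i^3\right). \tag{2.6}$$

The canted states of Refs. [5, 13] are those in which each sign pattern is a plane wave. For us, the signs need not even be periodic.

### B. Spin-Wave Spectrum

If no ground state is coplanar, then all ground states are rigid and there is nothing to prove below. So let $\vec n_i^{\,\prime}$ be a coplanar ground state. Each spin lies along its local field, which defines

$$\sum_jJ_{ij}\,\vec n_j^{\,\prime}=-\lambda_i\,\vec n_i^{\,\prime},\qquad \widehat M_{ij}=J_{ij}+\lambda_i\delta_{ij}. \tag{2.7}$$

Tilting the spins out of their plane by small angles $t_i$ changes $\mathcal E$ by $\frac12\sum_{i,j}\widehat M_{ij}t_it_j$ to leading order. Hence $\widehat M\ge0$. For an arbitrary configuration,

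$$\mathcal E=\frac12\sum_{i,j}\widehat M_{ij}\,\vec n_i\cdot\vec n_j-\frac12\sum_i\lambda_i .$$

The ground states are thus exactly the states with $\widehat MG=0$. In particular, they all have the same $\lambda_i$.

We now make the Holstein-Primakoff expansion about any ground state,

$$\vec S_i\simeq(S-b_i^\dagger b_i)\,\vec n_i+\sqrt S\,\vec\xi_i .$$

The two components of $\vec\xi_i\perp\vec n_i$ are canonically conjugate. To regulate the zero modes, we add a pinning term $\mu S\sum_ib_i^\dagger b_i$. We take $\mu>0$ at temperatures $T>0$, and allow $\mu=0$ at $T=0$. Let $M$ be the restriction of $\widehat M+\mu$ to the sites $1,\dots,N$. To order $S$,

$$H=S^2\mathcal E-\frac S2\,\mathrm{tr}\,M+\frac S2\sum_{i,j}M_{ij}\,\vec\xi_i\cdot\vec\xi_j. \tag{2.8}$$

The first two terms are the same in all ground states and will be dropped.

The equation of motion is $d\vec\xi_i/dt=-S\,\vec n_i\times\sum_jM_{ij}\vec\xi_j$. Denote its $N$ frequencies by $S\omega_j\ge0$. Allowing all three components of $\vec\xi_i$ in this equation only adds $N$ zero eigenvalues. We may also move a factor $M^{1/2}$ cyclically without changing the characteristic polynomial, as is done for collinear states in Ref. [9]. This leads to the real antisymmetric matrix

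$$K=\begin{pmatrix}0&-A_3&A_2\\ A_3&0&-A_1\\ -A_2&A_1&0\end{pmatrix},\qquad A_c=M^{1/2}\,\mathrm{diag}(n^c_i)\,M^{1/2}, \tag{2.9}$$

for which

$$\det(\nu+K)=\nu^N\prod_{j=1}^N(\nu^2+\omega_j^2). \tag{2.10}$$

A global $O(3)$ transformation conjugates $K$ up to a sign, so the $\omega_j$ depend only on $G$.

For a coplanar state we can set $A_3=0$. The determinant is then $\nu^N\det(\nu^2+A_1^2+A_2^2)$, and the $\omega_j^2$ are the eigenvalues of

$$B(G)=M^{1/2}\,(M\circ G)\,M^{1/2},\qquad (M\circ G)_{ij}=M_{ij}G_{ij}. \tag{2.11}$$

Let $\Lambda$ be the largest eigenvalue of $M$. Since $M\circ G=\sum_c\mathrm{diag}(n^c)\,M\,\mathrm{diag}(n^c)\le\Lambda$, we have $0\le B\le\Lambda^2$. Eq. (2.11) does not give the spectrum of a non-coplanar state, and this is the main difficulty in what follows.

The selection is governed by the spin-wave free energy

$$F(G)=\sum_jf(\omega_j^2),\qquad f(w)=T\ln\left[2\sinh\frac{S\sqrt w}{2T}\right], \tag{2.12}$$

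with $f(w)=S\sqrt w/2$ at $T=0$. For $T>0$, the product formula for $\sinh$ gives

$$f(w)=f(1)+\frac T2\sum_{l=-\infty}^{\infty}\ln\frac{\nu_l^2+w}{\nu_l^2+1},\qquad \nu_l=\frac{2\pi lT}{S}. \tag{2.13}$$

For $T=0$ we use

$$\sqrt w=\frac1\pi\int_0^\infty d\nu\,\ln\left(1+\frac w{\nu^2}\right), \tag{2.14}$$

which holds, with principal branches, for every complex $w$ off the negative real axis.

## III. SELECTION AT ARBITRARY TEMPERATURE

### A. Concavity along Hinge Lines

For complex $x_1,x_2,x_3$, let $K(x)$ be the matrix (2.9) with $A_c$ replaced by $x_cA_c$. Suppose that all $x_c\neq0$, and let $X=\mathrm{diag}(x_1,x_2,x_3)$ act on the spin index. The diagonal blocks of $K$ vanish, so $K(x)=x_1x_2x_3\,X^{-1}KX^{-1}$. Therefore

$$X^{-1}K(x)X=RK,\qquad R=\mathrm{diag}\left(\frac{x_2x_3}{x_1},\ \frac{x_3x_1}{x_2},\ \frac{x_1x_2}{x_3}\right). \tag{3.1}$$

Reversing the sign of one $x_c$ reverses $R$, and transposition shows that $\det(\nu-RK)=\det(\nu+RK)$. The determinant is thus a real polynomial in the variables $p_c=x_c^2$.

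For real $x$, the matrix $K(x)$ is antisymmetric and has rank at most $2N$. It follows that

$$\Delta(\nu;p)\equiv\nu^{-N}\det\big(\nu+K(x)\big)=\prod_{j=1}^N\big(\nu^2+w_j(p)\big) \tag{3.2}$$

is a monic polynomial of degree $N$ in $\nu^2$. The $w_j$ are homogeneous of degree one in $p$, and are non-negative when all $p_c\ge0$. On the line (2.4), $p_c=1+d_cs$ and $w_j=\omega_j^2$.

Suppose now that $\nu>0$ and that the three entries of $R$ have positive real parts. If $(\nu+RK)\psi=0$, then

$$\nu\,\psi^\dagger R^{-1}\psi+\psi^\dagger K\psi=0.$$

The second term is imaginary, so the real part of this equation forces $\psi=0$. Thus $\Delta\ne0$. This is the standard half-plane argument for determinantal polynomials [14].

We apply it to

$$p(u)=(1+e_1u,\ 1+e_2u,\ 1),\qquad e_1\ge0\ge e_2. \tag{3.3}$$

Let $\theta=\arg u$ lie in $(0,\pi)$, and write $\theta_c=\arg p_c(u)$. Then $0\le\theta_1<\theta$ and $\theta-\pi<\theta_2\le0$. With principal square roots $x_c$, the entries of $R$ have the arguments

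$$\tfrac12(\theta_2-\theta_1),\qquad \tfrac12(\theta_1-\theta_2),\qquad \tfrac12(\theta_1+\theta_2).$$

All three lie strictly between $-\pi/2$ and $\pi/2$. The real polynomial $u\mapsto\Delta(\nu;p(u))$ therefore has only real zeros, and

$$\Delta(\nu;p(u))=\Delta(\nu;p(0))\prod_l\left(1-\frac u{u_l(\nu)}\right). \tag{3.4}$$

Let $I$ be the real interval on which $p_1,p_2\ge0$. No $u_l(\nu)$ lies in $I$, because $\Delta\ge\nu^{2N}$ there. Hence $\ln\Delta$ is concave on $I$.

A hinge line has the form (3.3). When $\mu>0$, all the frequencies on it are positive, so the concavity extends to $\nu=0$. Summing over $\nu$ by Eq. (2.13), or integrating by Eq. (2.14), we reach the following conclusion.

*At every $T\ge0$, the free energy $F$ is concave along every hinge line of ground states.*

One end of such a line has a free energy no larger than that of the starting point. In particular, *for every ground state with at most four axes, there is a coplanar ground state whose free energy is no larger.*

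### B. Selection of Collinear States

Let $G$ be a ground state of the form (2.5), with at least two terms. Every convex combination of the $G_\alpha$ has its range inside that of $G$, and is therefore a ground state. We write $F_\alpha=F(G_\alpha)$, $B_\alpha=B(G_\alpha)$ and $\|Y\|^2=\mathrm{tr}\,Y^\dagger Y$.

Consider first a mixture of two of the $G_\alpha$, which is coplanar. The thermal part $T\ln(1-e^{-S\sqrt w/T})$ of $f$ is concave in $w$, being an increasing concave function of $\sqrt w$. Hence $f(w)+\kappa w^2/2$ is concave for $w\le\Lambda^2$, where $\kappa=S/(8\Lambda^3)$. The trace of a concave function of a symmetric matrix is concave in that matrix [15], and $B(G)$ is linear in $G$. So for $0\le t\le1$,

$$F\big(tG_\alpha+(1-t)G_\beta\big)\ \ge\ tF_\alpha+(1-t)F_\beta+\frac\kappa2\,t(1-t)\,\|B_\alpha-B_\beta\|^2. \tag{3.5}$$

A general mixture can be reduced to this case. The matrix $G_\alpha-G_\beta$ has rank two, so transferring weight between $\alpha$ and $\beta$ moves the state along a hinge line. Give the whole weight $q_\alpha+q_\beta$ to one of the two labels, chosen with probability proportional to its weight. This preserves the mean of every weight. By part (A), it does not increase the mean of $F$.

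Split the labels into two non-empty groups $U$ and $V$, with total weights $t$ and $1-t$. Repeat the above step within each group until one label remains in each. The pair $\alpha\in U$, $\beta\in V$ survives with probability $q_\alpha q_\beta/[t(1-t)]$. Using Eq. (3.5), we get

$$\begin{aligned}F(G)&\ge\sum_{\alpha\in U,\,\beta\in V}\frac{q_\alpha q_\beta}{t(1-t)}\,F\big(tG_\alpha+(1-t)G_\beta\big)\\ &\ge\sum_\alpha q_\alpha F_\alpha+\frac\kappa2\sum_{\alpha\in U,\,\beta\in V}q_\alpha q_\beta\,\|B_\alpha-B_\beta\|^2.\end{aligned} \tag{3.6}$$

Each pair of labels is separated by at least half of the splittings. After averaging over splittings, the last term is at least $(\kappa/4)\sum_{\alpha<\beta}q_\alpha q_\beta\|B_\alpha-B_\beta\|^2$.

Let $\gamma\ge\mu^2$ be the largest constant such that

$$\|M^{1/2}YM^{1/2}\|^2\ge\gamma\,\|Y\|^2 \tag{3.7}$$

for all symmetric $Y$ with $Y_{ij}=0$ whenever $J_{ij}=0$. This applies to $Y=M\circ(G_\alpha-G_\beta)$. Furthermore,

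$$\sum_{\alpha<\beta}q_\alpha q_\beta\,\big(\sigma_i^\alpha\sigma_j^\alpha-\sigma_i^\beta\sigma_j^\beta\big)^2=1-G_{ij}^2=|\vec n_i\times\vec n_j|^2,$$

since the left side is the variance of $\sigma_i^\alpha\sigma_j^\alpha$ under the weights $q_\alpha$. This proves our first main result.

*For any couplings, any $T\ge0$ and any ground state which is a mixture of collinear states,*

$$F(G)\ \ge\ \sum_\alpha q_\alpha F(G_\alpha)+\frac{\gamma S}{16\Lambda^3}\sum_{1\le i<j\le N}J_{ij}^2\,|\vec n_i\times\vec n_j|^2. \tag{3.8}$$

*In particular, if $\gamma>0$ and some pair of coupled spins is not collinear, one of the $G_\alpha$ has a strictly lower free energy than $G$.*

When the diagonal of $M$ is uniform and dominant, $\gamma\simeq\Lambda^2$. Second-order perturbation theory at $T=0$ [7, 8] then gives the same biquadratic sum with the coefficient $S/(8\Lambda)$. The bound thus loses only a factor of two in the regime where that expansion is controlled.

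### C. Infinite Lattices

Take a periodic model on tori of $L^d$ unit cells. We suppose that the couplings reach at most $\ell$ cells in each direction, and that a fixed periodic coplanar state is a ground state for arbitrarily large $L$. Then $M$ has Bloch matrices $M(\vec k)\ge0$.

We assume that, at $\mu=0$, $\det M(\vec k)$ does not vanish identically. This only excludes a flat band at zero energy. It holds automatically for non-zero translation-invariant couplings on a Bravais lattice in zero field. The left side of Eq. (3.7) increases with $\mu$, so we may set $\mu=0$ in bounding $\gamma$.

Write $Y_{\vec r,\vec r+\vec\delta}=\sum_{\vec Q}e^{i\vec Q\cdot\vec r}\,y_{\vec\delta}(\vec Q)$, where $\vec r$ labels the cells, and let $y(\vec k,\vec Q)=\sum_{\vec\delta}y_{\vec\delta}(\vec Q)\,e^{i\vec k\cdot\vec\delta}$. For $L>4\ell$,

$$\begin{aligned}\|Y\|^2&=L^d\sum_{\vec Q}\sum_{\vec\delta}\|y_{\vec\delta}(\vec Q)\|^2,\\ \|M^{1/2}YM^{1/2}\|^2&=L^d\sum_{\vec Q}\int Dk\ \big\|M(\vec k+\vec Q)^{1/2}\,y(\vec k,\vec Q)\,M(\vec k)^{1/2}\big\|^2.\end{aligned} \tag{3.9}$$

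Here $Dk$ is the normalized measure on the Brillouin zone. The discrete average over $\vec k$ equals the integral, because the integrand is a trigonometric polynomial of degree at most $4\ell$ in each component.

Each integral is a continuous function of $\vec Q$ and of the finitely many matrices $y_{\vec\delta}$. It is positive unless all the $y_{\vec\delta}$ vanish, since $M(\vec k)$ is invertible almost everywhere. It therefore has a minimum $\gamma_0>0$ on the compact set where $\vec Q$ lies in the zone and $\sum_{\vec\delta}\|y_{\vec\delta}\|^2=1$.

Thus $\gamma\ge\gamma_0$ for all $L>4\ell$ and all $\mu$. Since $\Lambda$ stays bounded, *the coefficient in Eq. (3.8) stays away from zero as $L\to\infty$ and $\mu\to0$, uniformly in $T$.*

## IV. ZERO-TEMPERATURE ANALYSIS

At $T=0$, homogeneity allows us to treat lines with $d_3\ne0$ as well. Given any line (2.4), put $e_c=d_c-d_3$ and $u=s/(1+d_3s)$. Then $e_1\ge0\ge e_2$, $e_3=0$, and $1+d_cs=(1+d_3s)(1+e_cu)$. With $p(u)$ as in Eq. (3.3), we have in the interior of the line

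$$F(G(s))^2=\frac{S^2}4\,(1+d_3s)\,g(u)^2,\qquad g(u)=\sum_j\sqrt{w_j(p(u))}. \tag{4.1}$$

A concave function of $u$ is an infimum of affine functions $a+bu$, and $(1+d_3s)(a+bu)$ is affine in $s$. To prove that $F^2$ is concave in $s$, it is therefore enough to prove that $g^2$ is concave on $I$. Sec. III only gives the concavity of $g$ itself.

Let $\mathcal D$ be the union of the two open half-planes and the interior of $I$. By Eq. (3.4), no $w_j$ is a negative real number when $u\in\mathcal D$. Principal square roots then extend $g$ continuously to $\mathcal D$, with

$$\mathrm{Re}\,g(u)\ge0. \tag{4.2}$$

The $w_j$ are algebraic functions of $u$, so $g$ is analytic away from finitely many points. By continuity, these singularities are removable.

For each $\nu>0$, the sum $\sum_j\ln(1+w_j/\nu^2)$ is a continuous logarithm of $\Delta/\nu^{2N}$ on $\mathcal D$, and it is real at $u=0$. Eqs. (2.14) and (3.4) therefore give

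$$\mathrm{Im}\,g(u)=\frac1\pi\int_0^\infty d\nu\sum_j\arg\left(1+\frac{w_j}{\nu^2}\right)=\frac1\pi\int_0^\infty d\nu\sum_l\arg\left(1-\frac u{u_l(\nu)}\right).$$

The first form shows that the integrand is bounded by a constant times $(1+\nu^2)^{-1}$ for bounded $u$. Let $u$ approach a real point $y$ from above. Since $\Delta(\nu;p(y))$ vanishes for only finitely many $\nu$, dominated convergence gives

$$\mathrm{Im}\,g(y+i0)=-\,\mathrm{sgn}(y)\int_0^\infty d\nu\ \#\{l:\ u_l(\nu)\text{ lies between }0\text{ and }y\}. \tag{4.3}$$

The real part also has a limit, because $\mathrm{Re}\sqrt w$ is continuous in the whole plane.

We now use the exponential representation of analytic functions in a half-plane [16]. For $\epsilon>0$, let $\Phi(u)=2\ln[g(u)+\epsilon]$. By Eq. (4.2), $\mathrm{Im}\,\Phi$ is a harmonic function bounded by $\pi$. By Eq. (4.3), its boundary values have the form $-\pi\,\mathrm{sgn}(y)\chi(y)$, where $0\le\chi\le1$ and $\chi=0$ on $I$.

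A bounded harmonic function is the Poisson integral of its boundary values. Hence

$$\Phi'(u)=-\int_{-\infty}^\infty dy\ \frac{\mathrm{sgn}(y)\,\chi(y)}{(y-u)^2}. \tag{4.4}$$

Fix $u$ in the interior of $I$, and substitute $v=1/|y-u|$ on each side of $u$. Writing $\chi_\pm(v)=\chi(u\pm1/v)$ and $a_\pm=\int_0^\infty\chi_\pm\,dv$, we find

$$\Phi'=a_--a_+,\qquad \Phi''=-2\int_0^\infty(\chi_++\chi_-)\,v\,dv.$$

Among functions between $0$ and $1$ with integral $a_\pm$, the first moment is smallest for the indicator of $[0,a_\pm]$. Thus $2\int\chi_\pm v\,dv\ge a_\pm^2$, and

$$\Phi''+\Phi'^{\,2}\ \le\ -a_+^2-a_-^2+(a_--a_+)^2=-2a_+a_-\ \le\ 0. \tag{4.5}$$

So $e^\Phi=(g+\epsilon)^2$ is concave. Letting $\epsilon\to0$, and using continuity at the ends of the line, we obtain our second main result.

*At $T=0$, for any couplings, $F^2$ is concave along every line of ground states. If a ground state $G$ is a convex combination $\sum_\alpha q_\alpha G_\alpha$ of any states, collinear or not, then these are ground states and*

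$$F(G)^2\ \ge\ \sum_\alpha q_\alpha F(G_\alpha)^2. \tag{4.6}$$

On each line, $F$ is either strictly concave or constant. Indeed, if $F$ is affine on an interval, the concavity of $F^2$ makes it constant there, and analyticity makes it constant throughout.

The ground states form a compact set, so $F$ has a minimizer. Choose one of the smallest rank. If a line passed through it, one end would be a minimizer of smaller rank. Moving to the end of a line also turns any non-rigid state into a coplanar one. Therefore:

*The zero-point energy of every Heisenberg model attains its minimum at a rigid state. A non-coplanar ground state can lie strictly below all coplanar ground states only if it has at least six axes and these lie on no quadratic cone.*

No smaller class of states would do. Given a rigid $G$ in zero field, let $J$ be the off-diagonal part of the orthogonal projector onto the kernel of $G$. Every ground state $G'$ of this model has its range inside that of $G$. If $G'\neq G$, their difference would give a solution of Eq. (2.3). So $G$ is the only ground state.

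For classical spins at low temperature, the selection free energy is $(T/2)\ln\det(M^{-1}\circ G)$ up to a constant [8]. This is concave in $G$, so the conclusion about rigid states holds there too.

## V. EXAMPLES

### A. The $J_1-J_2$ Model on a Triangular Lattice

For $1/8<J_2/J_1\le1$, the Fourier transform $J(\vec k)$ is minimal only at the three edge centres $\vec Q_c$ of the zone [4, 5]. On even tori, the ground states are given by Eq. (2.6) with $\sigma^c_{\vec r}=e^{i\vec Q_c\cdot\vec r}$. The three collinear states are stripes, which are related by lattice rotations.

On the three kinds of first-neighbor bonds, $\vec n_i\cdot\vec n_j$ takes the values $2q_c-1$. The same is true for second neighbors. Eq. (3.8) becomes

$$\frac{F-F_{\rm stripe}}N\ \ge\ \frac{\gamma_0S\,(J_1^2+J_2^2)}{2\Lambda^3}\,(q_1q_2+q_2q_3+q_3q_1), \tag{5.1}$$

with $\Lambda=8(J_1+J_2)+\mu$. The stripes are therefore the only minimizers, at every temperature. Eq. (5.1) also holds for these states at $J_2/J_1=1/8$. At $T=0$, this is the selection found numerically in Ref. [5].

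This model also provides a direct check. Since $\vec Q_1+\vec Q_2+\vec Q_3$ is a reciprocal lattice vector, $K$ preserves the space of vectors $\psi^c_{\vec r}=\phi_c\,e^{i(\vec k+\vec Q_c)\cdot\vec r}$. The resulting $3\times3$ block gives

$$\omega_{\vec k}^2=q_1m_2m_3+q_2m_3m_1+q_3m_1m_2,\qquad m_c=M(\vec k+\vec Q_c). \tag{5.2}$$

This is linear in the $q_c$, so $F$ is visibly concave. Such a reduction is special to this choice of pitch vectors, whereas Eq. (3.8) does not need it.

### B. Triangular Lattices in a Field

For the nearest-neighbor model in a uniform field $0<h<9J_1$, the ground states have three sublattices, with $\vec n_A+\vec n_B+\vec n_C=(h/3J_1)\,\vec n_0$. There are at most four axes. By Sec. III A, some minimizer lies in a plane containing the field, at every temperature. This extends the coplanar selection found in the classical and zero-temperature limits in Ref. [17].

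For $1/8<J_2/J_1<1$, the ground states in a field have four sublattices [18], and so at most five axes. Sec. IV gives a coplanar minimizer at $T=0$ for every field.

### C. Independent Sublattices

In many models, the ground states consist of several collinear sublattices which rotate freely. With two sublattices, every such state is a mixture of collinear states, and Eq. (3.8) applies. With three or four, as in the type-II fcc antiferromagnet [19], Sec. III A gives a coplanar minimizer at every temperature.

That minimizer need not be collinear. Take six spins $\vec S_a,\vec S_a^{\,\prime}$, with $a=1,2,3$, and

$$H=\frac14\Big|\sum_a(\vec S_a-\vec S_a^{\,\prime})\Big|^2+\frac\eta4\sum_a\big|\vec S_a-\vec S_a^{\,\prime}\big|^2,\qquad\eta>0. \tag{5.3}$$

Up to a constant, this has the form (2.1). In a ground state $\vec n_a=\vec n_a^{\,\prime}$, and the three directions are arbitrary.

Set $T=\mu=0$. The modes which are even under the exchange of primed and unprimed spins have zero frequency. For the odd modes, $M$ reduces to the $3\times3$ matrix $M_{ab}=1+\eta\,\delta_{ab}$. By Eq. (2.11), a collinear state with $\sigma=\mathrm{diag}(\sigma_a)$ has

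$$\sum_j\omega_j=\mathrm{tr}\,\big|M^{1/2}\sigma M^{1/2}\big|\ \ge\ |\mathrm{tr}\,\sigma M|\ \ge\ 1+\eta,$$

while the $120^\circ$ state has

$$\sum_j\omega_j=\sqrt{\eta(3+\eta)}+2\sqrt{\eta\left(\tfrac32+\eta\right)}.$$

For $\eta=1/100$, the latter is less than $1/2$. Collinear ground states exist in this model, but none of them is selected.

## VI. DISCUSSION

We have proved the collinear rule for all mixtures of collinear states, with arbitrary couplings and at all temperatures. We have also shown that the zero-point energy is always minimized by a rigid state. The example (5.3) shows that the mere existence of a collinear ground state does not ensure its selection.

Three limitations should be noted. First, our results concern harmonic order. For a finite cluster, this order determines where the exact ground state concentrates as $S\to\infty$ [10], but we have not proved long-range order at a fixed $S$. Second, for quantum spins at $T>0$ we have established concavity only along hinge lines, so the conical states of category (iii) are not excluded there. Finally, concavity does not compare different rigid states. It therefore does not settle models such as the pyrochlore antiferromagnet [9], which have many rigid non-coplanar ground states.

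## References

1. J. Villain, R. Bidaux, J.-P. Carton and R. Conte, J. Phys. (Paris) **41**, 1263 (1980).
2. E. F. Shender, Sov. Phys. JETP **56**, 178 (1982).
3. C. L. Henley, J. Appl. Phys. **61**, 3962 (1987); Phys. Rev. Lett. **62**, 2056 (1989).
4. Th. Jolicoeur, E. Dagotto, E. Gagliano and S. Bacci, Phys. Rev. B **42**, 4800 (1990); A. V. Chubukov and Th. Jolicoeur, *ibid.* **46**, 11137 (1992); S. E. Korshunov, *ibid.* **47**, 6165 (1993).
5. R. Chitra, S. Rao and D. Sen, *A bosonic mean-field theory for frustrated Heisenberg antiferromagnets in two dimensions*, preprint IISc-CTS-93-7 (1993).
6. P. Lecheminant, B. Bernu, C. Lhuillier and L. Pierre, Phys. Rev. B **52**, 6647 (1995).
7. M. W. Long, J. Phys. Condens. Matter **1**, 2857 (1989); M. T. Heinilä and A. S. Oja, Phys. Rev. B **48**, 7227 (1993).
8. B. E. Larson and C. L. Henley, arXiv:0811.0955.
9. U. Hizi and C. L. Henley, Phys. Rev. B **73**, 054403 (2006).
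10. A. Deleporte, *Low-energy spectrum of Toeplitz operators with a miniwell*, arXiv:1610.05902; see also B. Douçot and P. Simon, J. Phys. A **31**, 5855 (1998).
11. R. Grone, S. Pierce and W. Watkins, Linear Algebra Appl. **134**, 63 (1990); C.-K. Li and B.-S. Tam, SIAM J. Matrix Anal. Appl. **15**, 903 (1994).
12. H.-J. Schmidt, arXiv:1701.02489 and arXiv:1707.06512.
13. J. Villain, J. Phys. (Paris) **38**, 385 (1977).
14. Y.-B. Choe, J. G. Oxley, A. D. Sokal and D. G. Wagner, Adv. Appl. Math. **32**, 88 (2004); J. Borcea and P. Brändén, Duke Math. J. **143**, 205 (2008).
15. E. A. Carlen, Contemp. Math. **529**, 73 (2010).
16. N. Aronszajn and W. F. Donoghue, J. Analyse Math. **5**, 321 (1956).
17. H. Kawamura and S. Miyashita, J. Phys. Soc. Jpn. **54**, 4530 (1985); A. V. Chubukov and D. I. Golosov, J. Phys. Condens. Matter **3**, 69 (1991).
18. M. Ye and A. V. Chubukov, Phys. Rev. B **95**, 014425 (2017).
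19. T. Yildirim, A. B. Harris and E. F. Shender, Phys. Rev. B **58**, 3144 (1998).
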